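\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}\newcommand{\T}{\mathbf T}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\Our}{\widehat{\mathcal O}^{\mathrm{ur}}}
\newcommand{\fP}{\mathfrak P}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\ff}{\mathfrak f}
\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{Char}\DeclareMathOperator{\Ind}{Ind}
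\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[The integral main conjecture for CM Hilbert cuspforms]{Periods and the integral cyclotomic main conjecture for Hilbert cuspforms with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hara and Ochiai derived the cyclotomic main conjecture for a CM Hilbert cuspform from the main conjecture for its CM field. Their result needs two further hypotheses, and its $\mu$-part depends on a conjecture comparing modular symbol periods with CM periods. We remove the two hypotheses. For residually irreducible forms ($p$-distinguished if the base field is $\Q$) we show that the comparison of periods also follows from the main conjecture for the CM field. For a class of forms of parallel weight we prove it unconditionally.
\end{abstract}
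\maketitle
\tableofcontents

\section{Introduction}

For a cuspform with complex multiplication there are two cyclotomic $p$-adic $L$-functions. One is built from modular symbols, and the other is a specialisation of the measure of Katz, Hida and Tilouine. They differ by a ratio of complex periods. The main conjecture for the CM field concerns the second function, so it yields the integral main conjecture for the cuspform only if this ratio is a $p$-adic unit. The aim of this article is to determine the ratio.

\medskip
Fix a prime $p\ge5$. Let $F$ be a CM field of degree $2d$ with maximal real subfield $F^+$ and relative class number $h^-$. We assume throughout that $p$ is unramified in $F^+$ and that $F$ has a $p$-ordinary CM type $\Sigma$; the corresponding set of primes above $p$ is $\Sigma_p$. Let $\eta$ be an algebraic Hecke character of $F$, unramified at $\Sigma_p$, whose infinity type $\mu$ satisfies $\mu_\sigma<\mu_{\bar\sigma}$ for $\sigma\in\Sigma$. Let $f$ be the nearly ordinary $p$-stabilisation of its theta lift. It has weights $k_\sigma=\mu_{\bar\sigma}-\mu_\sigma+1$. Put
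\[
\xi=\eta/\eta^c,\qquad \cG=\Gal(F^+(\mu_{p^\infty})/F^+).
\]
We write $\Sel_f$ for Greenberg's Selmer group of the cyclotomic deformation of the lattice $\Ind_F^{F^+}\cO(\eta)$.

Hara and Ochiai \cite{HO} proved that the modular symbol $p$-adic $L$-function $L_p(f)$ generates $\Char\Sel_f^\vee$ up to $\mu$-invariants, under three assumptions:
\begin{itemize}
\item[-] the multivariable main conjecture for the branch character of $\eta$;
\item[-] a condition (ntr) of residual nontriviality at the primes above $p$;
\item[-] the nonvanishing (NV) of each component of $L_p(f)$.
\end{itemize}
The $\mu$-invariants are left to their period conjecture \cite[Conjecture 2.26]{HO}. In the normalisation of Section~\ref{ss:periods} it reads as follows.
\begin{description}
\item[(PER)] For every sign $\epsilon\in\{\pm1\}^\Sigma$, the ratio $C^\epsilon/\Omega_\eta$ of the modular symbol period of $f$ to the CM period of $\eta$ is a $p$-adic unit.
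\end{description}
Here $C^\epsilon$ is the usual canonical period (cf.\ \cite{Va}), defined by intersecting the $f$-eigenline with integral cohomology. The text of \cite[Definition 2.14]{HO} projects integral cohomology onto that line instead. With that convention the ratio is not always a unit; see Remark~\ref{rem:proj}.

Our first theorem needs only the following condition. For $F^+\neq\Q$ it says that the residual Galois representation of $f$ is irreducible.
\begin{description}
\item[(irr)] The reduction $\bar\xi$ is nontrivial. If $F^+=\Q$, it is nontrivial on the decomposition group at $p$.
\end{description}

\begin{Thm}\label{A}
Assume {\upshape(irr)}. If the multivariable main conjecture for $F$ holds for all branch characters, then {\upshape(PER)} holds.
\end{Thm}

The proof uses one divisibility for $\xi$, and the opposite divisibility for twists of $\eta$ by characters of $F^+$. In many cases the known results on the main conjecture suffice.

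\begin{Thm}\label{B}
Suppose that $\eta$ is unramified at $p$, that $f$ has parallel weight $k\not\equiv3\pmod{p-1}$, and that $p\nmid h^-$. Suppose also that
\begin{enumerate}
\item $\xi$ has order prime to $p$ on the inertia groups away from $p$;
\item $\bar\xi$ is nontrivial on $D_\fP$ for each $\fP\in\Sigma_p$, and on $G_{F(\sqrt{p^*})}$, where $p^*=(-1)^{(p-1)/2}p$.
\end{enumerate}
Then {\upshape(PER)} holds unconditionally.
\end{Thm}

Condition (2) is automatic when $p-1\nmid2(k-1)$. Thus Theorem~\ref{B} applies to every CM elliptic curve over a totally real field, at every good ordinary prime $p\nmid6h^-D_{F^+}$.

On the algebraic side no hypothesis is needed. We agree that a module which is not torsion has characteristic ideal zero.

\begin{Thm}[=Theorem~\ref{thm:sp}]\label{C}
The characteristic ideal of the dual Selmer group of $\eta$, or of any finite order twist of $\eta$, commutes with specialisation to the cyclotomic $\Z_p$-extension from any $\Z_p^r$-extension of $F$ containing it.
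\end{Thm}

Together these give the main result. Let $\cL^\cyc(\eta)\in\Our[[\cG]]$ be the cyclotomic specialisation of the Katz--Hida--Tilouine measure twisted by $\eta$.

\begin{Thm}\label{D}
Assume the multivariable main conjecture for $F$ and the branch character of $\eta$.
\begin{enumerate}
\item The ideal $\Char\Sel_f^\vee$ is generated in $\Our[[\cG]]$ by $\cL^\cyc(\eta)$. In particular the main theorem of \cite{HO} holds without {\upshape(ntr)} and {\upshape(NV)}.
\item If the hypotheses of Theorem~\ref{A} or of Theorem~\ref{B} hold, then
\[
\Char\Sel_f^\vee=(L_p(f))\quad\text{in }\cO[[\cG]],
\]
$\mu$-invariants included.
\end{enumerate}
\end{Thm}

The $(d+1)$-variable main conjecture is enough in Theorems~\ref{A} and \ref{D}, so Leopoldt's conjecture plays no role. Corollary~\ref{cor:uncond} records unconditional consequences. We do not prove (PER) in the residually reducible case. Nor do we prove (NV): should a component of $L_p(f)$ vanish, Theorem~\ref{D} says that the same component of $\Sel_f$ is not cotorsion.

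\medskip
For $F^+=\Q$, a partial result towards (PER) by Ochiai and Prasanna is reported in \cite[Remark 2.27]{HO}. It uses modular parametrisations and the nonvanishing modulo $p$ of modular symbols, and that remark explains that both are lacking over totally real fields. Burungale, He, Tian and Ye \cite[Theorem 1.10]{BHTY} compare CM periods of self-dual characters with periods on \emph{definite} quaternion algebras, which do not involve the cohomology of Hilbert modular varieties. Their paper also completes the proof of Hsieh's divisibility \cite{Hs}. We use that divisibility, with Hida's anticyclotomic theorem \cite{Hi06,Hi09}, for Theorem~\ref{B}.

We bound the valuation of $C^\epsilon/\Omega_\eta$ from both sides. In Section~\ref{s:an} the self-twist of $f$ identifies $C^\epsilon$ with $C^{-\epsilon}$. A cup product computation in the style of Hida \cite{Hi81} then expresses $(C^\epsilon/\Omega_\eta)^2$ through a congruence number. Section~\ref{ss:sel} proves Theorem~\ref{C} with Nekov\'a\v r's Selmer complexes \cite{Ne}, which were used for anticyclotomic descent in \cite{Is}. Section~\ref{ss:cong} bounds the congruence number by the method of Mazur, Tilouine and Hida \cite{MT,HT94}, carried out in codimension one; this gives the lower bound. For the upper bound, Section~\ref{ss:twist} constructs twists of $\eta$ whose algebraic $L$-values have arbitrarily small valuation. This is modelled on the choice of Kolyvagin primes in \cite{MR} and on the link between main conjectures and modular symbols modulo $p$ found by Kurihara \cite{Ku}; see also \cite{Ki}. Sections~\ref{ss:proof} and \ref{ss:app} complete the proofs.

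\subsubsection*{\bf Notation}
Fix $\mathbb C\cong\overline\Q_p$ and normalise the valuation by $\ord p=1$. We write $a\sim b$ if $\ord a=\ord b$. The ring $\cO$ is the ring of integers of a large finite extension of $\Q_p$, with uniformiser $\varpi$ and residue field $\mathbb F$, and $\Our$ is its completed maximal unramified extension.

As in \cite{HO}, uniformisers correspond to geometric Frobenius elements, and a character of infinity type $m$ is $x\mapsto x^{-m}$ at infinity. It is \emph{admissible} if $m_\sigma<m_{\bar\sigma}$ for all $\sigma\in\Sigma$. We identify algebraic Hecke characters with their $p$-adic Galois characters, so that $|\cdot|=\chi_\cyc$. The Teichm\"uller character is $\omega$. The symbol $\lambda(w)$ denotes the value of the ideal character, and is $0$ if $\lambda$ ramifies at $w$. Characters of $F^+$ are pulled back to $F$ by the norm. The quadratic character of $F/F^+$ is $\nu$, the ad\`eles of $F^+$ are $\A$, and $q_v$ is the norm of a prime $v$. Exponents such as $y^\mu$ are multi-indices over $\Sigma$.

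Let $\Gamma^+\cong\Z_p$ and $\Gamma^-\cong\Z_p^d$ be the cyclotomic and anticyclotomic Galois groups of $F$, and put $\Gamma_F=\Gamma^+\times\Gamma^-$. If $\Gamma$ is the group of a $\Z_p^r$-extension, then $\lambda_\Gamma\colon G_F\to\cO[[\Gamma]]^\times$ is $\lambda$ times the tautological character.

\section{The analytic side}\label{s:an}

\subsection{The $p$-adic $L$-functions of CM fields}
For a character $\Psi$ of $G_F$, possibly of the form $\lambda_\Gamma$, let $\cL(\Psi)$ be its integral against the $\Our$-valued measure of \cite{Ka,HT93} whose tame level is the prime-to-$p$ conductor of $\Psi$. Let $(\Omega_\sigma)_{\sigma\in\Sigma}$ be Katz's complex CM period. Suppose that $\lambda$ has infinity type $m$ with $m_\sigma<0\le m_{\bar\sigma}$. After discarding units, the interpolation formula \cite[Theorem 2.19]{HO} becomes
\begin{equation}\label{katz}
\cL(\lambda)\sim L(\lambda,0)\prod_{\sigma\in\Sigma}\frac{\Gamma(-m_\sigma)\,\pi^{m_{\bar\sigma}}}{\Omega_\sigma^{\,m_{\bar\sigma}-m_\sigma}}
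\prod_{\fP\in\Sigma_p}\varepsilon(1,\lambda_\fP^{-1})\bigl(1-\lambda(\fP^c)\bigr)\Bigl(1-\frac{\lambda^{-1}(\fP)}{q_\fP}\Bigr).
\end{equation}
Since $L(\xi^{-1},s)=L(\xi,s)$, the complex functional equation gives
\begin{equation}\label{katzxi}
\cL(\xi)\sim L^{p}(\xi,1)\prod_{\sigma}\frac{\Gamma(k_\sigma)\,\pi^{k_\sigma-2}}{\Omega_\sigma^{2k_\sigma-2}}\prod_{\fP\in\Sigma_p}\gamma(0,\xi_\fP^{-1}).
\end{equation}
Here $\varepsilon$ and $\gamma$ are Tate's local factors, and a superscript indicates omitted Euler factors. We put
\[
\Omega_\eta=\prod_{\sigma\in\Sigma}(\Omega_\sigma/2\pi i)^{k_\sigma-1}.
\]

\subsection{Cohomology and periods}\label{ss:periods}
Let $N=\prod v^{r_v}$ be the level of $f$, and $\omega_f$ its central character. Let $S_1$ be the set of primes $v\mid N$ at which the $U_v$-eigenvalue $a_v$ is nonzero, and $S_0$ the set of the remaining primes dividing $N$. All primes above $p$ lie in $S_1$. If $v\in S_1$ and $v\nmid p$, there are two possibilities: $v$ splits in $F$ and $\eta$ ramifies at exactly one prime above $v$, or $v$ ramifies in $F$ and $\eta$ is unramified there. In both cases $r_v$ is the conductor exponent of $\omega_f$.

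For a compact open subgroup $K\subset GL_2(\A_f)$ put
\[
Y_K=GL_2(F^+)\backslash\bigl((\mathbb C\smallsetminus\mathbb R)^\Sigma\times GL_2(\A_f)\bigr)/K,\qquad X_K=Y_K/\A_f^\times .
\]
The stabilisers in $PGL_2(F^+)$ have order prime to $p$, since $\zeta_p+\zeta_p^{-1}\notin F^+$. Put $n=k-2$. Realise $V=\bigotimes_\sigma\mathrm{Sym}^{n_\sigma}\otimes\det^{\mu_\sigma}$ on polynomials in the standard basis vectors $X_\sigma,Y_\sigma$. Let $L$ be the lattice spanned by the monomials, and $L'$ the lattice spanned by the $\binom niX^iY^{n-i}$. They are dual under the pairing
\[
\langle(zX+Y)^n,(z'X+Y)^n\rangle=(z-z')^n .
\]
A $K_p$-stable lattice $L_1$ defines a local system with fibre $g_pL_1$ at $(z,g)$. Right translation $R(h)$ carries $H^d(Y_K,L_1)$ onto $H^d(Y_{hKh^{-1}},h_pL_1)$.

Normalise the Fourier expansion of $f$ as in \cite[Proposition 2.5]{HO}. Its Whittaker function is then $y^{1-\mu_\sigma}e^{-2\pi y}$ at $\sigma$. Let $\delta\in H^d_c(Y_{K_1(N)},V)$ be the class of $f(z)(zX+Y)^ndz$. Partial complex conjugations split it into components $\delta^\epsilon$. Let $b^\epsilon$ generate the intersection of the line through $\delta^\epsilon$ with the image of $H^d_c(Y_{K_1(N)},L)$. The period $C^\epsilon$ is defined by
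\[
\delta^\epsilon=C^\epsilon b^\epsilon .
\]
The $p$-adic $L$-function $L_p(f)$ is characterised by
\[
\chi_\cyc^j\phi\,(L_p(f))=G(\phi)\prod_{\mathfrak p\mid p}A_{\mathfrak p}(f;\phi,j)\prod_\sigma\frac{\Gamma(j-\mu_\sigma)}{(-2\pi i)^{j-\mu_\sigma}}\cdot\frac{L(f,\phi^{-1},j)}{C^{\epsilon}}
\]
for $\phi$ of finite order and $j$ \emph{critical}, that is, $\mu_\sigma<j\le\mu_{\bar\sigma}$ for all $\sigma$. The Gauss sum $G(\phi)$, the multipliers $A_{\mathfrak p}$ and the sign $\epsilon$ are as in \cite[Theorem 2.15]{HO}. We use the archimedean factor produced by the Mellin transform, which differs from the one written there by a constant. By \cite[Proposition 2.21]{HO}, on each component of $\Our[[\cG]]$ we have
\begin{equation}\label{compare}
\cL^\cyc(\eta)=\text{unit}\cdot(C^\epsilon/\Omega_\eta)\,L_p(f)
\end{equation}
for the sign $\epsilon$ of that component.

\emph{For the rest of this section assume} (irr). Let $\fm$ be the maximal ideal attached to $f$ in the spherical Hecke algebra away from the levels under consideration.

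\begin{lem}\label{lem:vanish}
After localisation at $\fm$, the cohomology of $Y_K$ or $X_K$ with finite $p$-power coefficients agrees with compactly supported cohomology and vanishes outside degree $d$.
\end{lem}
\begin{proof}
Caraiani and Tamiozzo \cite[Theorem B]{CT} prove this for neat $K$ and constant coefficients on $Y_K$. They require that $\fm$ be non-Eisenstein, and that there be an odd prime $\ell$, prime to $p$ and to the level and totally split in $F^+$, such that at each $v\mid\ell$ the ratio of the residual Frobenius eigenvalues is not $\ell^{\pm1}$.

The Galois closure of $F$ is a CM field unramified at $p$. So we can choose $\ell\equiv1\pmod p$ whose Frobenius in that field is complex conjugation. All the ratios are then $-1$. In general, the Hochschild--Serre spectral sequence gives the first assertion and the vanishing below degree $d$. Poincar\'e duality gives the vanishing above degree $d$.
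\end{proof}

It follows that the localised $H^d$ of a lattice is torsion-free and that Poincar\'e duality for it is perfect. It also follows that $H^d$ of the base of a Galois cover is the module of invariants in $H^d$ of the cover. In particular, integrality of a class can be tested at any higher level.

On $X_K$ we always take the local systems with central character $\omega_f$. Let $M$ be the ordinary part of $H^d(X_{K_0(N)},L)_\fm$ for the operator $p^{-\mu}U_p$. Then $b^\epsilon$ generates the $f$-eigenspace of $M^\epsilon$.

\begin{lem}\label{lem:lattice}
The module $M$ is unchanged if $L$ is replaced by a $K_0(N)_p$-stable lattice which is spanned by multiples of the monomials and meets the line through $Y^n$ in $\cO Y^n$.
\end{lem}
\begin{proof}
The operator $t=p^{-\mu}\diag(p,1)$ multiplies $X^iY^{n-i}$ by $p^i$. Hence $t^mL_1\subset L_2$ for any two such lattices and $m$ large. Now $(p^{-\mu}U_p)^m$ is a sum of translations by $ut^m$ with $u$ integral, upper triangular and unipotent. It therefore maps the cohomology of $L_1$ into that of $L_2$.
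\end{proof}

Write $\Pi=\bigotimes\Pi_v$ for the automorphic representation of $f$, and $W_v$ for its local Whittaker functions. In local computations we take additive characters of conductor zero. As $p\nmid D_{F^+}$, this changes only units. Put $\mathsf w_v=\left(\begin{smallmatrix}0&-1\\\varpi_v^{r_v}&0\end{smallmatrix}\right)$. For $v\nmid p$ we have $W_v(\mathsf w_v)=\pm\varepsilon(1/2,\Pi_v)$, which is a $p$-adic unit.

\begin{lem}\label{lem:sign}
We have $C^\epsilon\sim C^{-\epsilon}$.
\end{lem}
\begin{proof}
Multiplication by the locally constant function $\nu\circ\det$ preserves integrality. It exchanges the signs $\epsilon$ and $-\epsilon$, because $\nu$ is totally odd. It replaces $W_v$ by $W_v^\nu=(\nu_v\circ\det)W_v$, which again belongs to $\Pi_v$. If $\nu_v$ is unramified, then $W_v^\nu=W_v$.

Let $\nu_v$ have conductor exponent $c>0$, so that $v\nmid p$. If $v\in S_0$, the Kirillov function of $W_v$ is the characteristic function of the units. Hence
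\[
\sum_{u\in(\mathfrak r_{F^+}/v^c)^\times}\nu_v(u)\,R\begin{pmatrix}1&u\varpi_v^{-c}\\0&1\end{pmatrix}W^\nu_v
\]
is $W_v$ times a Gauss sum, which is a unit. If $v\in S_1$, then $r_v=c$ and $\omega_f=\nu$ on the units at $v$. So $R(\mathsf w_v)W_v^\nu$ is a new vector, and it equals $\pm W_v(\mathsf w_v)W_v$.

Thus an integral combination of translations away from $p$ takes $(\nu\circ\det)\delta^\epsilon$ to $\delta^{-\epsilon}$. Therefore $\delta^{-\epsilon}/C^\epsilon$ is integral. The lemma follows by symmetry.
\end{proof}

\subsection{Modular symbols}

\begin{pro}\label{prop:ms}
Fix a critical integer $j$ and a sign $\epsilon$. There is a signature with the following property. Let $\chi$ be a finite order character of $F^+$ with that signature and with conductor $\ff$ prime to $p$. Suppose that $\lambda=\eta\chi|\cdot|^j$ ramifies at every prime above $\ff$. Then
\[
\ord\cL(\lambda)\ge\ord(C^\epsilon/\Omega_\eta).
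\]
\end{pro}
\begin{proof}
Let $u_\ff$ be the upper unipotent matrix whose entry generates $\ff^{-1}$ at the primes dividing $\ff$ and is $0$ elsewhere. Let $U(\ff)$ be the group of finite unit id\`eles congruent to $1$ modulo $\ff$. The map $y\mapsto\diag(y,1)u_\ff$ from $(F^+)^\times\backslash\A^\times/U(\ff)$ to $Y_{K_1(N)}$ is proper.

Pull back a class in $H^d_c(Y_{K_1(N)},L')$, and take its coefficient on $\binom niX^iY^{n-i}$ with $i=j-1-\mu$. The torus acts on this vector by the $(j-1)$-th power of the norm. Multiplying by $\chi(y)|y_f|^{j-1}$ and integrating therefore gives an integral linear form. It factors through one sign component, and changing the signature of $\chi$ at $\sigma$ changes that sign at $\sigma$. Choose the signature which gives $\epsilon$.

By Lemmas~\ref{lem:vanish} and \ref{lem:lattice}, this linear form takes an integral value on $b^\epsilon$. Unfolding the Fourier expansion shows that its value on $\delta$ is, up to a Gauss sum and other units,
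\[
\prod_\sigma\Gamma(j-\mu_\sigma)\pi^{\mu_\sigma-j}\cdot L(\lambda,0)\prod_{\fP\in\Sigma_p}(1-\lambda(\fP^c)).
\]
By \eqref{katz}, this number times $\Omega_\eta^{-1}\prod_\fP(1-\lambda(\fP)^{-1}q_\fP^{-1})$ has the valuation of $\cL(\lambda)$. The last product is integral, since $\ord(\lambda(\fP)q_\fP)$ is a sum of terms $\mu_\sigma-j+1\le0$.
\end{proof}

\subsection{The cup product}
Put $\mathsf w=\prod_{v\mid N}\mathsf w_v$ and $N_p=(\varpi_v^{r_v})_{v\mid p}$. Define
\[
[x,y]=N_p^{-\mu}\int_{X_{K_0(N)}}\langle x\wedge R(\mathsf w)y\rangle\,\omega_f^{-1}(\det g_f).
\]
The Hecke operators are self-adjoint for this pairing. The lattice $N_p^{\mu}\mathsf w_p^{-1}L'$ satisfies the conditions of Lemma~\ref{lem:lattice}. So Poincar\'e duality shows that the pairing is perfect on $M^\epsilon\times M^{-\epsilon}$. We call
\[
c^\epsilon=[b^\epsilon,b^{-\epsilon}]
\]
the \emph{congruence number}. For $\Psi=\xi$ or $\xi_{\Gamma^-}$ put
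\[
E(\Psi)=h^-\prod_{v\in S_0}\Bigl((q_v-\nu(v))\prod_{w\mid v}(1-\Psi(w)q_w)\Bigr).
\]

\begin{pro}\label{prop:cup}
We have $(C^\epsilon/\Omega_\eta)^2c^\epsilon\sim E(\xi)\cL(\xi)$, and both sides are nonzero.
\end{pro}
\begin{proof}
Give the local units volume one, and put
\[
B_v=\int W_v(\diag(y,1))\,W_v(\diag(-y,1)\mathsf w_v)\,\omega_f^{-1}(y)\,d^\times y .
\]
We use the Rankin--Selberg formula for the Petersson pairing \cite[Proposition 6]{Wa}. Up to powers of $2$ and of the discriminant, its finite part for the Tamagawa measure is $L^N(\mathrm{Ad},1)\zeta^N(2)^{-1}\prod_{v\mid N}\zeta_v(1)^{-1}B_v$. Giving $K_0(N)$ volume one multiplies this by $\zeta(2)\prod_{v\mid N}q_v^{r_v}(1+q_v^{-1})$. Including the usual archimedean factor, we get
\[
[\delta^\epsilon,\delta^{-\epsilon}]\sim N_p^{-\mu}\prod_\sigma\frac{\Gamma(k_\sigma)}{\pi^{k_\sigma+1}}\cdot L^N(\nu,1)L^N(\xi,1)\prod_{v\mid N}q_v^{r_v}B_v .
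\]

For $v\in S_0$, the factor $B_v=\pm W_v(\mathsf w_v)$ is a unit. For $v\in S_1$, write $\Pi_v$ as the principal series of $(\alpha,\beta)$, with $\alpha$ unramified and $\alpha(\varpi_v)=a_vq_v^{-1/2}$. Both Kirillov functions in $B_v$ are supported on the integers, and there the first equals $\alpha(y)|y|^{1/2}$. The local functional equation for $\Pi_v\otimes\alpha^{-1}$, applied to $R(\diag(\varpi_v^{r_v},1))W_v$, gives
\begin{align*}
B_v&=\pm\Bigl[\gamma(s,\mathbf 1)\gamma(s,\beta/\alpha)\,\zeta_v(s)\,\alpha(\varpi_v)^{r_v}q_v^{r_v(s-1/2)}\Bigr]_{s=0}\\
&=\pm\zeta_v(1)\gamma(0,\beta/\alpha)(a_v/q_v)^{r_v}.
\end{align*}
If $v\nmid p$, then $\beta/\alpha$ is ramified, so $B_v\sim\zeta_v(1)=L_v(\nu,1)L_v(\xi,1)$. If $v\mid p$, then $\beta/\alpha=\xi_\fP^{-1}$ and $\zeta_v(1)=L_v(\nu,1)$. Moreover $\prod_{v\mid p}a_v^{r_v}\sim N_p^\mu$. Hence
\[
[\delta^\epsilon,\delta^{-\epsilon}]\sim\prod_\sigma\frac{\Gamma(k_\sigma)}{\pi^{k_\sigma+1}}\cdot L^{S_0}(\nu,1)L^{S_0,p}(\xi,1)\prod_{\fP\in\Sigma_p}\gamma(0,\xi_\fP^{-1}).
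\]
This is nonzero, because $L(\xi,1)\ne0$, and $\xi(\fP)$ is not a unit if $\xi$ is unramified at $\fP$. The class number formula gives $L(\nu,1)\sim\pi^dh^-$. Using \eqref{katzxi} and $\xi^c=\xi^{-1}$, we find $[\delta^\epsilon,\delta^{-\epsilon}]\sim\Omega_\eta^2E(\xi)\cL(\xi)$. The left side is $C^\epsilon C^{-\epsilon}c^\epsilon$, and Lemma~\ref{lem:sign} applies.
\end{proof}

\section{The algebraic side}

\subsection{Selmer complexes and specialisation}\label{ss:sel}
Let $R$ be a complete noetherian local $\cO$-algebra with residue field $\mathbb F$. Let $\Psi\colon G_F\to R^\times$ be unramified outside a finite set $S$ of primes containing those above $p$. Put
\[
\mathbf C_S(\Psi)=\mathrm{Cone}\Bigl(R\Gamma(F_S/F,R(\Psi))\to\bigoplus_{w\in\Sigma_p^c}R\Gamma(F_w,R(\Psi))\Bigr)[-1],
\]
with cohomology $\tH^i_S(\Psi)$. This complex is perfect and commutes with base change \cite{Ne}.

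For $R=\mathbb F$ we have $\tH^0_S=0$. By Poitou--Tate duality, $\tH^{3-i}_S(\Psi)$ is dual to $H^i$ of the analogous complex for $\Psi^{-1}\chi_\cyc$ with local terms at $S\smallsetminus\Sigma_p^c$. So $\tH^3_S=0$ as well. The Euler characteristic vanishes because $\sum_{w\in\Sigma_p^c}[F_w:\Q_p]=d$.

For general $R$, therefore, $\mathbf C_S(\Psi)$ is represented by a square matrix $R^s\to R^s$ in degrees $1$ and $2$, where $s=\dim\tH^1_S(\bar\Psi)$. Its determinant $\cD_S(\Psi)$ is defined up to a unit and \emph{commutes with base change}. We write $\cD(\Psi)$ when $S$ is minimal. If $Q$ is a finite set of primes disjoint from $S$, there is an exact triangle
\begin{equation}\label{triangle}
\mathbf C_S(\Psi)\to\mathbf C_{S\cup Q}(\Psi)\to\bigoplus_{w\in Q}R\Gamma\bigl(D_w/I_w,R(\Psi\chi_\cyc^{-1})\bigr)[-1].
\end{equation}
Thus $\cD_{S\cup Q}(\Psi)=\cD_S(\Psi)\prod_{w\in Q}(1-\Psi(w)q_w)$.

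Now let $\Psi=\lambda_\Gamma$, $R=\cO[[\Gamma]]$ and $A=R^\vee(\Psi)$. Let $\Sel(\lambda_\Gamma)\subset H^1(F,A)$ be the group of classes unramified outside $\Sigma_p$. Let $J_w\subset R$ be the ideal generated by the elements $\Psi(g)-1$ with $g\in D_w$. Call an ideal \emph{negligible} if it lies in no prime of height at most one.

\begin{lem}\label{lem:char}
If $J_w$ is negligible for all $w\in\Sigma_p^c$, then $\Char\Sel(\lambda_\Gamma)^\vee=(\cD(\lambda_\Gamma))$.
\end{lem}
\begin{proof}
Take $S$ minimal. If $\lambda$ ramifies at $w\nmid p$, then $H^1(I_w,A)=0$. Indeed, this is clear if $\bar\lambda$ ramifies, and otherwise the group is $A/(\zeta-1)A$ for a root of unity $\zeta\ne1$. So the Selmer condition at $w$ is empty.

Consider the natural map $H^1(\mathbf C_S(\Psi)\otimes^{\mathbf L}R^\vee)\to\Sel(\lambda_\Gamma)$. Its kernel is a quotient of $\bigoplus_{w\in\Sigma_p^c}H^0(F_w,A)$, and its cokernel embeds in $\bigoplus_{w\in\Sigma^c_p}H^1(D_w/I_w,A^{I_w})$. Both are killed by $\prod J_w$. The dual of the source is the cokernel of the transposed matrix.
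\end{proof}

\begin{thm}\label{thm:sp}
Let $\lambda$ be admissible and let $\Gamma$ surject onto $\Gamma^+$. Then $\Char\Sel(\lambda_\Gamma)^\vee=(\cD(\lambda_\Gamma))$, and the image of this ideal in $\cO[[\Gamma^+]]$ is $\Char\Sel(\lambda_{\Gamma^+})^\vee$.
\end{thm}
\begin{proof}
It suffices to show that $\cO[[\Gamma^+]]/J_w$ is finite for $w\in\Sigma_p^c$, since $J_w$ is then negligible for every $\Gamma$. This ring is finite over $\cO$, because $D_w$ surjects onto $\Gamma^+$. If it were infinite, $\lambda\kappa$ would be trivial on $D_w$ for some character $\kappa$ of $\Gamma^+$.

The element $p\in F_w^\times$ maps to $1$ in $\Gamma^+$. The value of the Galois character $\lambda$ on it is $\lambda_w(p)p^{-\sum m_{\bar\sigma}}$, where $m$ is the infinity type and $\bar\sigma$ runs over the embeddings inducing $w$. The complex absolute value of this number is $p^{\sum(m_\sigma-m_{\bar\sigma})/2}<1$, a contradiction.
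\end{proof}

By \cite[Proposition 3.16]{HO}, $\Sel(\lambda_\Gamma)^\vee$ is pseudoisomorphic to a twist of the relevant branch of the $\Sigma_p$-ramified Iwasawa module. The same holds for any $\Gamma$ under the hypothesis of Lemma~\ref{lem:char}, since the error terms in inflation--restriction are killed by the $J_w$. Hence the main conjecture for the branch of an admissible $\lambda$ says that
\begin{equation}\label{imc}
(\cD(\lambda_\Gamma))=(\cL(\lambda_\Gamma)).
\end{equation}
If this holds for one $\Gamma$ surjecting onto $\Gamma^+$, then it holds for $\Gamma^+$, and $\cD(\lambda)\sim\cL(\lambda)$.

\subsection{An upper bound for the congruence number}\label{ss:cong}

\begin{pro}\label{prop:cong}
Under {\upshape(irr)}, the number $c^\epsilon$ divides $E(\xi)\cD(\xi)$.
\end{pro}
\begin{proof}
\emph{The Hida family.} Let $H=1+p(\mathfrak r_{F^+}\otimes\Z_p)$ and $\Lambda=\cO[[H]]$, and let $H_m$ be the reduction of $H$ modulo $p^m$. Let $K^m\subset K_0(N)\cap K_0(p^m)$ be the kernel of the map to $H_m$ given by the ratio of the diagonal entries. Let $M_m$ be the ordinary part of $H^d(X_{K^m},L)_\fm$.

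By Lemma~\ref{lem:vanish}, $M_m$ is free over $\cO[H_m]$. Ordinary parts do not depend on the $K_0$-level at $p$, so the coinvariants of $M_m$ under the appropriate subgroups are $M_{m-1}$ and $M$. Hence $\mathbf M=\varprojlim M_m$ is finite free over $\Lambda$, and $\mathbf M\otimes_\Lambda\cO=M$.

Let $\T\subset\mathrm{End}_\Lambda(\mathbf M)$ be the $\Lambda$-algebra generated by the $T_v$ for $v\nmid N$ and the $U_v$ for $v\in S_1$, normalised at $p$. For $v\in S_1$ prime to $p$, every form which occurs is a principal series at $v$ with exactly one unramified character, and is new at $v$. So $\T$ acts semisimply on each $M_m[1/p]$ and is reduced.

By \cite{Ca,Ta,Hi89} and residual irreducibility, there is $\rho\colon G_{F^+}\to GL_2(\T)$, unramified outside $N$, with traces $T_v$ and with determinant valued in $\cO$. For $v\in S_1$ there are characters $\alpha_v$ and $\beta_v=\det\rho/\alpha_v$ of $D_v$ such that $\alpha_v(I_v)\subset\Lambda$, the operator $U_v$ is a value of $\alpha_v$, and
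\begin{equation}\label{ordinary}
(\rho(g)-\alpha_v(g))(\rho(h)-\beta_v(h))=0\qquad(g,h\in D_v).
\end{equation}

Put $\I=\cO[[\Gamma^-]]$. Let $\boldsymbol\eta$ be $\eta$ times the square root of the tautological character, and put $\boldsymbol\xi=\boldsymbol\eta/\boldsymbol\eta^c=\xi_{\Gamma^-}$. For $\kappa$ of finite order on $\Gamma^-$, the theta lift of $\eta\kappa$ has the same tame level and central character as $f$. It therefore occurs exactly once in $M^\epsilon_m$ for large $m$. This gives a homomorphism $\T\to\I$ which carries $\rho$ to $\Ind\boldsymbol\eta$. The induced map $\Lambda\to\I$ comes from inertia at $\Sigma_p$ and is finite flat. Let $I$ be the kernel of $\T\otimes_\Lambda\I\to\I$.

\emph{Negligible ideals.} For $v\in S_1$, the restriction of $\Ind\boldsymbol\eta$ to $D_v$ is $\alpha_v\oplus\beta_v$. Let $u_v=\beta_v/\alpha_v\colon D_v\to\I^\times$, and let $J'_v$ be generated by the elements $u_v(h)-1$. We claim that $J=\prod_{v\in S_1}J'_v$ is negligible.

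If $v$ ramifies in $F$, then $u_v=\nu_v$ and $J_v'=\I$. Otherwise $v=ww^c$ and $u_v=\boldsymbol\xi^{-1}|_{D_w}$, with $w\in\Sigma_p$ if $v\mid p$. Class field theory identifies $\Gamma^-\otimes\Q_p$ with $\bigoplus_{\fP\in\Sigma_p}F_\fP$, the summands being spanned by the inertia groups. Let $z$ generate a power of $w$. For $\fP\ne w$, the $\fP$-coordinate of a Frobenius at $w$ is a nonzero multiple of $\log_\fP(z/z^c)$. It is nonzero because $z/z^c$ is not a root of unity.

If $v\nmid p$, it follows that $J'_v$ contains an element prime to $\varpi$. It also contains a nonzero constant, as $\xi$ ramifies at $w$. If $v\mid p$ and $d\ge2$, it follows that the image of $D_w$ in $\Gamma^-$ has rank at least two. If $v\mid p$ and $d=1$, then $J_v'=\I$ by (irr). This proves the claim.

\emph{The cotangent module.} The dual of $I/I^2$ is the module of $\Lambda$-derivations $\partial\colon\T\to\I^\vee$. Such a derivation gives a cocycle $x=(\partial\rho)\rho^{-1}$, with values in
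\[
\mathrm{ad}^0(\Ind\boldsymbol\eta)\otimes\I^\vee=\I^\vee(\nu)\oplus\Ind\I^\vee(\boldsymbol\xi).
\]
On $D_v$, write $x=(x_{ij})$ in a basis adapted to $\alpha_v\oplus\beta_v$, and put $y=\partial\alpha_v/\alpha_v$. Differentiating the first column of \eqref{ordinary} gives
\[
(1-u_v(h))(x_{11}-y)(g)=0,\qquad(1-u_v(h))x_{21}(g)=(1-u_v(g))x_{21}(h).
\]
So $J$ kills $x_{11}|_{I_v}$ and the class of $x_{21}$. If $v\nmid p$, then $u_v$ is ramified and $H^1(I_v,\I^\vee(u_v^{\pm1}))=0$, so $J$ kills the whole class of $x|_{I_v}$. If $x$ is a coboundary, then $\partial$ kills all traces and $x_{11}=0$ on each $D_v$; hence $J\partial=0$.

Up to modules killed by $J$, the dual of $I/I^2$ thus embeds in the direct sum of two groups.
\begin{itemize}
\item[-] The first consists of the classes in $H^1(F^+,\I^\vee(\nu))$ unramified outside $S_0$. It is $\Hom(\mathrm{Cl}^-,\I^\vee)$, where $\mathrm{Cl}^-$ is the minus $p$-part of the ray class group of $F$ modulo $\prod_{v\in S_0}v$. As $\mu_p\not\subset F$, we have $\#\mathrm{Cl}^-\sim h^-\prod_{v\in S_0}(q_v-\nu(v))$.
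\item[-] The second consists of the classes in $H^1(F_S/F,\I^\vee(\boldsymbol\xi))$ trivial at $\Sigma_p^c$. Here $S$ consists of the primes above $p$ and $S_0$ and those where $\xi$ ramifies. This group is a quotient of $H^1(\mathbf C_S(\boldsymbol\xi)\otimes^{\mathbf L}\I^\vee)$.
\end{itemize}
By \eqref{triangle}, $\Char(I/I^2)$ therefore divides $t=E(\boldsymbol\xi)\cD(\boldsymbol\xi)$.

\emph{Specialisation.} Let $e\in\T\otimes_\Lambda\mathrm{Frac}(\I)$ be the idempotent of the CM family. The Fitting ideal of $I/I^2$ over $\I$ is the image of the Fitting ideal of $I$, so it lies in the image of $\mathrm{Ann}(I)$. Hence $te$ belongs to the localisation of $\T\otimes_\Lambda\I$ at each height-one prime of $\I$. As $\mathbf M^\epsilon\otimes_\Lambda\I$ is free, it is preserved by $te$.

By multiplicity one at the Zariski dense set of characters $\kappa$, the idempotent $e$ has rank one on this module. The specialisation of $te$ at the trivial character is thus a Hecke-equivariant endomorphism of $M^\epsilon$, with image in $\cO b^\epsilon$ and with trace $E(\xi)\cD(\xi)$. So it equals $E(\xi)\cD(\xi)e_f$, where $e_f$ is the projector to the $f$-eigenline. Choose $z\in M^\epsilon$ with $[z,b^{-\epsilon}]=1$. Then $e_fz=b^\epsilon/c^\epsilon$, and the proposition follows.
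\end{proof}

Combining this with Proposition~\ref{prop:cup}, we obtain
\begin{equation}\label{lower}
2\ord(C^\epsilon/\Omega_\eta)\ge\ord\cL(\xi)-\ord\cD(\xi).
\end{equation}

\subsection{Twists with small algebraic $L$-value}\label{ss:twist}
Assume (irr), and fix $j$ and $\epsilon$ as in Proposition~\ref{prop:ms}. Choose a prime $v_0\nmid N$ of $F^+$, inert in $F$, with $q_{v_0}\equiv1\pmod p$. Choose a character $\chi_0$ of $F^+$ of order prime to $p$ such that, with $\lambda=\eta\chi_0|\cdot|^j$:
\begin{enumerate}
\item[(a)] $\chi_0$ has the signature required in Proposition~\ref{prop:ms};
\item[(b)] $\chi_0$ is unramified at $p$, and $\bar\lambda|_{D_w}\neq1,\bar\chi_\cyc$ for all $w\mid p$;
\item[(c)] $\chi_0$ ramifies at each $v\mid N$ prime to $p$, and $\bar\lambda$ ramifies at all primes above such $v$;
\item[(d)] $\chi_0$ is unramified at $v_0$, and $\bar\lambda(v_0)=1$.
\end{enumerate}
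Each condition is met by a local character of order prime to $p$; for (c) take one of large conductor. Finitely many local characters of finite order are the components of a global character of finite order, and we take its prime-to-$p$ part.

Let $S$ consist of the primes above $p$ and those where $\lambda$ ramifies. Then $\bar\lambda$ ramifies at every $w\in S$ prime to $p$. Put $s=\dim\tH^1_S(\bar\lambda)$.

\begin{pro}\label{prop:twist}
Suppose that $s>0$. Let $\theta\colon\Gal(F_S/F)\to\cO^\times$ lift $\bar\lambda$, and let $m\ge1$. There is a set $Q$ of $s$ primes of $F^+$, inert in $F$ and prime to $S$, and a cyclic extension $F^+_m/F^+$ of degree $p^m$, with the following properties. The extension is totally ramified at each prime of $Q$ and unramified elsewhere. If $\gamma$ generates its Galois group $G$, then
\[
\cD(\theta\chi)\sim(\chi(\gamma)-1)^s\qquad\text{for every character $\chi\ne1$ of $G$.}
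\]
\end{pro}
\begin{proof}
\emph{Choice of the primes.} Put $\bar\lambda^*=\bar\lambda^{-1}\bar\chi_\cyc$. By (b) and the ramification of $\bar\lambda$, neither $\bar\lambda$ nor $\bar\lambda^*$ has local invariants at a prime of $S$. So $\mathcal S=\tH^1_S(\bar\lambda)$ embeds in $H^1(F,\bar\lambda)$, and $\mathcal S^*=\tH^2_S(\bar\lambda)^\vee$ embeds in $H^1(F,\bar\lambda^*)$. Both have dimension $s$.

Let $\tau\in G_{F^+}$ be the prime-to-$p$ part of a Frobenius element at $v_0$. Then $\tau\notin G_F$, $\chi_\cyc(\tau)=1$ and $\theta(\tau^2)=1$. Let $T$ be a finite set of primes generating the class group of $F^+$, and $\mathcal E$ the group of $T$-units. The field $F^+(\mu_{p^m},\mathcal E^{1/p^m})$ is a $p$-extension of $F^+(\mu_p)$, so $\tau$ fixes it. Let $F^\dagger$ be its compositum with the extension of $F$ cut out by $\theta$ and $\theta^c$ modulo $p^m$.

The group $\Gal(F^\dagger/F)$ has a normal Sylow $p$-subgroup, on whose composition factors $G_F$ acts by $1$ or $\bar\chi_\cyc$. So its $H^1$ with coefficients in $\bar\lambda$ or $\bar\lambda^*$ vanishes. View a nonzero $x\in\mathcal S$ as a class for $G_{F^+}$ with values in $\bar\rho=\Ind\bar\lambda$. Its restriction to $G_{F^\dagger}$ is nonzero, so its image spans the irreducible representation $\bar\rho$. The eigenvalues of $\tau$ on $\bar\rho$ are $\pm1$. Hence the elements $g\in G_{F^\dagger}$ with $x(g\tau)\in(\tau-1)\bar\rho$ lie in one coset of a subgroup of index at least $p$.

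The same holds for a nonzero $x^*\in\mathcal S^*$, and two such cosets cannot cover $G_{F^\dagger}$. By Chebotarev's theorem there are infinitely many primes $\fq$ with Frobenius $\tau$ on $F^\dagger$ at which both $x$ and $x^*$ have nonzero localisation. The unramified local cohomology groups at $\fq$ are lines. Repeating the argument with the kernels of localisation, we find a set $Q$ of $s$ such primes for which
\begin{equation}\label{loc}
\mathcal S\xrightarrow{\sim}\bigoplus_{\fq\in Q}H^1_{\mathrm{ur}}(F_\fq,\bar\lambda),\qquad
\mathcal S^*\xrightarrow{\sim}\bigoplus_{\fq\in Q}H^1_{\mathrm{ur}}(F_\fq,\bar\lambda^*).
\end{equation}
We take $Q$ disjoint from $T$. For $\fq\in Q$, a character of order $p^m$ of $(\mathfrak r_{F^+}/\fq)^\times$ is trivial on $\mathcal E$. It therefore extends to an id\`ele class character of order $p^m$ ramified only at $\fq$. The product of these characters over $Q$ defines $F^+_m$.

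\emph{The determinant.} Put $S'=S\cup Q$. In the long exact sequence of \eqref{triangle} for $\bar\lambda$, the boundary map to $\tH^2_S$ is dual to the second isomorphism in \eqref{loc}. Hence
\begin{equation}\label{loc2}
\tH^1_{S'}(\bar\lambda)\cong\bigoplus_{\fq\in Q}H^1_{\mathrm{ur}}(F_\fq,\mathbb F),\qquad
\tH^2_{S'}(\bar\lambda)\cong\bigoplus_{\fq\in Q}H^2(F_\fq,\mathbb F).
\end{equation}
Let $\Psi\colon G_F\to\cO[G]^\times$ be $\theta$ times the tautological character. Represent $\mathbf C_{S'}(\Psi)$ by an $s\times s$ matrix $B_0+(\gamma-1)B_1$, where $B_0$ has entries in $\cO$.

Both $\theta$ and $\chi_\cyc$ are trivial modulo $p^m$ on $G_{F_\fq}$. So the cokernel of $B_0$ surjects onto $\bigoplus_\fq H^2(F_\fq,\cO/p^m)\cong(\cO/p^m)^s$. This forces $B_0\equiv0\pmod{p^m}$.

Reducing modulo $(\varpi,(\gamma-1)^2)$ identifies the reduction of $B_1$ with the Bockstein map $\tH^1_{S'}(\bar\lambda)\to\tH^2_{S'}(\bar\lambda)$. Under \eqref{loc2} this is the sum of the local Bockstein maps. Each of them is cup product with a \emph{ramified} character $G_{F_\fq}\to\Z/p$, which is injective on $H^1_{\mathrm{ur}}$ by local duality. So $B_1$ is invertible. As $\ord(\chi(\gamma)-1)<1\le m$ for $\chi\ne1$, the proposition follows.
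\end{proof}

\subsection{Comparison of the periods}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The character $\xi$ is admissible, so \eqref{imc} and \eqref{lower} give $\ord(C^\epsilon/\Omega_\eta)\ge0$.

For the other inequality take $\lambda$ and $s$ as in Section~\ref{ss:twist}. If $s=0$, then $\cL(\lambda)\sim\cD(\lambda)$ is a unit, and Proposition~\ref{prop:ms} applies. Otherwise use Proposition~\ref{prop:twist} with $\theta=\lambda$ and $\chi$ of order $p^m$. The characters $\chi_0\chi$ and $\chi_0$ have the same signature. So Proposition~\ref{prop:ms} and \eqref{imc} give
\[
\ord(C^\epsilon/\Omega_\eta)\le\ord\cL(\lambda\chi)=\ord\cD(\lambda\chi)=\frac{s}{p^{m-1}(p-1)} .
\]
Since $s$ does not depend on $m$, we may let $m\to\infty$.
\end{proof}

Theorem~\ref{B} rests on two known results. They are proved for the $\Sigma_p$-ramified Iwasawa module, and we translate them as in Section~\ref{ss:sel}. In the first the ideals $J_w$ are the unit ideal. In the second, $\psi$ is the twist of an admissible character by a character of $\Gamma_F$. Our standing assumptions on $p$ remain in force.

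\begin{thm}[Hida \cite{Hi06,Hi09}]\label{thm:hida}
Let $\psi$ be an anticyclotomic character of order prime to $p$. Suppose that it is nontrivial on $D_\fP$ for all $\fP\in\Sigma_p$ and on $G_{F(\sqrt{p^*})}$. Then $(\cL(\psi_{\Gamma^-}))=(\cD(\psi_{\Gamma^-}))\neq0$.
\end{thm}

The paper \cite{Hi06} assumes that the conductor is a product of split primes, and \cite{Hi09} removes this assumption.

\begin{thm}[Hsieh \cite{Hs}, completed in {\cite[Theorem 1.6]{BHTY}}]\label{thm:hsieh}
Suppose that $p\nmid h^-$. Let $\psi$ have order prime to $p$. Suppose that $\psi$ is unramified at $\Sigma_p^c$, and that $\psi\omega^{-a}$ is unramified at $\Sigma_p$ for some $a\not\equiv2\pmod{p-1}$. Then $\cL(\psi_{\Gamma_F})$ divides $\cD(\psi_{\Gamma_F})$, and the latter is nonzero.
\end{thm}

This does not cover the twists of $p$-power order used above. We shall apply it over a larger CM field, which controls all these twists together.

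\begin{proof}[Proof of Theorem~\ref{B}]
Condition (2) implies (irr). By (1), the quotient of $\xi$ by the Teichm\"uller lift of $\bar\xi$ is an anticyclotomic pro-$p$ character unramified outside $p$. As $p\nmid h^-$, it factors through $\Gamma^-$. Theorem~\ref{thm:hida} gives $\cL(\xi)\sim\cD(\xi)$. So $\ord(C^\epsilon/\Omega_\eta)\ge0$ by \eqref{lower}.

Take $j=\mu_{\bar\sigma}$, which does not depend on $\sigma$, and choose $\lambda$ as in Section~\ref{ss:twist}. The Teichm\"uller lift $\psi$ of $\bar\lambda$ satisfies the hypotheses of Theorem~\ref{thm:hsieh} with $a=k-1$. For sufficiently divisible integers $n_2\ge n_1>1$, the character $\chi_\cyc^{n_1}\xi^{n_2}$ factors through $\Gamma_F$. Since $\cD(\psi_{\Gamma_F})\ne0$, there is a finite order character $\kappa$ of $\Gamma_F$ such that
\[
\theta=\psi\kappa\chi_\cyc^{n_1}\xi^{n_2}
\]
satisfies $\cD(\theta)\ne0$. Formula \eqref{katz} applies to $\theta$. Also $\theta(w)q_w\ne1$ for $w\notin S$, by complex absolute values. Enlarge $\cO$ so that it contains the values of $\theta$.

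The characters $\theta$ and $\lambda$ are congruent and have the same tame conductor. So $\cL(\theta)\equiv\cL(\lambda)\pmod\varpi$, and likewise after twisting by the characters $\chi$ below. If $s=0$, then $\cD(\theta)$ is a unit. Then so are $\cL(\theta)$ and $\cL(\lambda)$, and Proposition~\ref{prop:ms} finishes the proof.

Let $s>0$. Take $Q$ and $F^+_m$ from Proposition~\ref{prop:twist}, and put $F_m=FF^+_m$. This is a CM field unramified at $p$, and we give it the CM type induced by $\Sigma$. We claim that its relative class number is prime to $p$. As $G$ is cyclic, the $G$-coinvariants of its $p$-class group correspond to an abelian $p$-extension of $F$ unramified outside $Q$. The minus part of the ray class group of $F$ modulo $\prod_Q\fq$ has order $\sim h^-\prod_Q(q_\fq+1)$, where $q_\fq\equiv1\pmod p$ is the norm in $F^+$. So the minus part of the coinvariants vanishes, and Nakayama's lemma proves the claim.

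Theorem~\ref{thm:hsieh} therefore applies over $F_m$. Evaluating at the restriction $\theta_m$ of $\theta$ gives
\[
\ord\cL_{F_m}(\theta_m)\le\ord\cD_{F_m}(\theta_m).
\]

We factor both sides over the characters $\chi$ of $G$. The CM abelian variety for $F_m$ is obtained from the one for $F$ by tensoring with $\mathfrak r_{F_m}$, which is \'etale over $\mathfrak r_F$ at $p$. Hence $\Omega_{\sigma'}\sim\Omega_\sigma$ for $\sigma'$ above $\sigma$ (cf.\ \cite[\S2.2]{HO2}). The $L$-functions and local factors in \eqref{katz} are inductive, the latter up to roots of unity because $F_m/F$ is unramified at $p$. So $\cL_{F_m}(\theta_m)\sim\prod_\chi\cL(\theta\chi)$.

By Shapiro's lemma, the determinant over $F_m$ for the set $S\cup Q$ is $\prod_\chi\cD_{S\cup Q}(\theta\chi)$. The primes of $Q$ are totally ramified, so $\theta_m$ and $\theta$ have the same nonzero Euler factors there. Cancelling them gives $\cD_{F_m}(\theta_m)\sim\prod_\chi\cD(\theta\chi)$. Since $\sum_{\chi\ne1}\ord(\chi(\gamma)-1)=m$, Proposition~\ref{prop:twist} yields
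\[
\sum_{\chi}\ord\cL(\theta\chi)\le\ord\cD(\theta)+sm .
\]

Suppose that $\ord(C^\epsilon/\Omega_\eta)>0$. By Proposition~\ref{prop:ms} and the congruence above, each term with $\chi\ne1$ is at least $\min\{\ord\varpi,\ord(C^\epsilon/\Omega_\eta)\}$. The left side then grows like $p^m$, while the right side is linear in $m$. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:proj}
Under the hypotheses of Theorem~\ref{A} or \ref{B}, Proposition~\ref{prop:cup} gives $c^\epsilon\sim E(\xi)\cL(\xi)$. The projection of integral cohomology to the $f$-eigenline contains $b^\epsilon/c^\epsilon$. So the period defined by projection is an integral multiple of $E(\xi)\cL(\xi)\Omega_\eta$. For the curve $y^2=x^3-41^2x$ and $p=5$, Theorem~\ref{B} applies and $E(\xi)$ is divisible by $41-1$. Thus (PER) would be false with that definition of the period.
\end{rem}

\subsection{Application to the Iwasawa main conjecture}\label{ss:app}

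\begin{proof}[Proof of Theorem~\ref{D}]
By Shapiro's lemma \cite[Lemma 3.5]{HO}, the components of $\Sel_f$ are the groups $\Sel((\eta\omega^i)_{\Gamma^+})$ for $i$ modulo $p-1$. The assumed main conjecture is \eqref{imc} for the characters $\eta\omega^i$. Theorem~\ref{thm:sp} now gives $\Char\Sel_f^\vee=(\cL^\cyc(\eta))$. With \eqref{compare} this proves (1).

Under (PER), formula \eqref{compare} shows that $L_p(f)$ generates the same ideal of $\Our[[\cG]]$. Faithful flatness gives (2).
\end{proof}

\begin{cor}\label{cor:uncond}
Assume the hypotheses of Theorem~\ref{B}, and put $j=\mu_{\bar\sigma}$. Suppose that $\eta|\cdot|^j$ is the product of a character $\psi$ of order prime to $p$ and a character of $\Gamma_F$. Then, unconditionally,
\[
\Char\Sel_f^\vee\subset(L_p(f))
\]
in the component of $\cO[[\cG]]$ through which $\chi_\cyc^j$ factors. Equality holds if $\psi$ is anticyclotomic.
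\end{cor}
\begin{proof}
Twist the divisibility of Theorem~\ref{thm:hsieh} and specialise it by Theorem~\ref{thm:sp}. Then use \eqref{compare} and Theorem~\ref{B}. If $\psi$ is anticyclotomic, then $\psi^2$ lifts $\bar\xi$, so Theorem~\ref{thm:hida} applies to $\psi$. As in \cite{Hs}, the quotient $\cD(\psi_{\Gamma_F})/\cL(\psi_{\Gamma_F})$ then specialises to a unit on $\Gamma^-$, and is therefore a unit.
\end{proof}

\end{document}
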